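\documentclass[twoside]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\wap}{\operatorname{WAP}}
\newcommand{\ap}{\operatorname{AP}}
\newcommand{\luc}{\operatorname{LUC}}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{Recovering a group from the weakly almost periodic functionals\\ on its measure algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group. The dual of $\wap(M(G))$, the space of weakly almost
periodic functionals on the measure algebra, is a Banach algebra for the Arens product.
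Dales, Lau and Strauss asked whether this algebra, up to isometric isomorphism, determines $G$.
We prove that it does, for all locally compact groups and with no assumption of
weak$^*$-continuity. In fact $G$ and $H$ are topologically isomorphic as soon as there is an
algebra isomorphism $\Phi:\wap(M(H))^*\rightarrow\wap(M(G))^*$ with
$\|\Phi\|\|\Phi^{-1}\|<\sqrt2$. The proof works with the character space of $\wap(M(G))$,
a compact semitopological semigroup, and identifies an idempotent in it which carries the
topology of $G$. We also show that an isometric isomorphism maps $L^1(H)$ onto $L^1(G)$,
and has the standard form there.
\end{abstract}

\section{Introduction}

In \cite{wendel}, Wendel proved that a locally compact group $G$ is determined by the isometric
isomorphism class of the Banach algebra $L^1(G)$. The same is true of the measure algebra $M(G)$,
by \cite{johnson} and \cite{strichartz}, and of the larger algebras $\luc(G)^*$ and $L^1(G)^{**}$,
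see \cite{LM}, \cite{GL} and \cite{GLL}. For $M(G)^{**}$ it was shown by Ghahramani and McClure
\cite{GM} for compact groups, and by Dales, Lau and Strauss \cite{DLS} in general.
The quotient $\mc A_G=\wap(M(G))^*$ of $M(G)^{**}$ is the universal dual Banach algebra generated
by $M(G)$. One of the open problems listed at the end of \cite{DLS} asks whether $G$ and $H$ must be
isomorphic when $\mc A_G$ and $\mc A_H$ are isometrically isomorphic.

In this paper we answer this question positively, and with a weaker hypothesis.
Theorem~\ref{main} states that if $\Phi:\mc A_H\rightarrow\mc A_G$ is an algebra isomorphism with
$\|\Phi\|\|\Phi^{-1}\|<\sqrt2$, then $G$ and $H$ are isomorphic as topological groups. No restriction
is placed on the groups, and $\Phi$ need not be weak$^*$-continuous. Results of this type
for $L^1(G)$ are due to Kalton and Wood \cite{KW}, who only need a bound on $\|\Phi\|$. As in their
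setting, some bound is necessary: the two groups of order four show that $\sqrt2$ cannot be replaced
by any number greater than $2$.

The abstract group $G$ is easily found inside $\mc A_G$, and the problem is to find its topology.
In $M(G)^{**}$ one can locate $M(G)$ as the topological centre, by \cite{LNPS}, but the product of
$\mc A_G$ is separately weak$^*$-continuous everywhere. In $\luc(G)^*$ the weak$^*$-topology restricts to
the given topology on $G$, but in $\mc A_G$ it makes $G$ discrete. Nor is it enough to look for elements
on which $G$ acts continuously. We shall see that such elements exist for \emph{every} locally
compact group topology on the abstract group $G$, so that $\mc A_{\mathbb R}$, for example, also
records the topology of $\mathbb R^2$.

Our main tool is the theorem of Daws \cite{daws1,daws2} that $\wap(M(G))=C(K_G)$ for a compact
semitopological semigroup $K_G$. We recall this in Section~\ref{prelim}, and construct an idempotent
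$e_G\in K_G$ whose orbit is a topological copy of $G$. In Section~\ref{top_case} we characterise $e_G$
in terms of the product and the topology of $K_G$. The point is that suitable open subsets of $K_G$
define characters of $M(G)$, and that characters, being weakly almost periodic, are continuous
functions on $K_G$. This settles the easier case of weak$^*$-continuous isometries.

A general $\Phi$ only gives an isomorphism of $K_H$ and $K_G$ as abstract semigroups. In
Section~\ref{gen_case} we use invariant measures to show that it nevertheless respects a family
of closed subsemigroups, and that this family is large enough for the characterisation of $e_G$ to be
applied. The final section describes isometric isomorphisms in more detail.

\section{The character space of $\wap(M(G))$}\label{prelim}

A functional $F$ on a Banach algebra $\mc A$ is \emph{weakly almost periodic} if the map
$\mc A\rightarrow\mc A^*$, $a\mapsto a\cdot F$, is weakly compact, where $\ip{a\cdot F}{b}=\ip{F}{ba}$.
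We use three standard facts about the space $\wap(\mc A)$ of such functionals. It contains every
character of $\mc A$. The adjoint of a bounded homomorphism $\mc A\rightarrow\mc B$ maps $\wap(\mc B)$
into $\wap(\mc A)$. Finally, $C_0(G)\subseteq\wap(M(G))$, because convolution in $M(G)$ is
separately weak$^*$-continuous. For background on $M(G)$ see \cite[Section~3.3]{dales}.
The first assertion of the next theorem was proved in \cite{daws1}, and the whole statement is
in \cite[Section~4]{daws2}.

\begin{theorem}[Daws]\label{daws}
The space $\wap(M(G))$ is a unital C$^*$-subalgebra of $M(G)^*=C_0(G)^{**}$, and so equals $C(K_G)$
for a compact Hausdorff space $K_G$. The two Arens products induce the same product on
$\mc A_G=M(K_G)$, and this product is separately weak$^*$-continuous. There is a separately continuous
semigroup product on $K_G$ such that $\delta_k\delta_l=\delta_{kl}$ for $k,l\in K_G$.
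\end{theorem}

We write $K$ for $K_G$ when only one group is involved. Separate weak$^*$-continuity gives
\begin{equation}\label{conv}
\ip{ab}{F}=\int_K\int_K F(kl)\ db(l)\ da(k) \qquad (a,b\in\mc A_G,\ F\in C(K)),
\end{equation}
where the inner integral is a continuous function of $k$. Thus, if $T\subseteq K$ is a closed
subsemigroup, then the set $\prob(T)$ of probability measures carried by $T$ is a weak$^*$-compact
convex semigroup.

Each $\mu\in M(G)$ defines a functional on $C(K)$, that is, a measure $\tilde\mu$ on $K$. The map
$\mu\mapsto\tilde\mu$ is a positive homomorphism with weak$^*$-dense range, and it is isometric as
$C_0(G)\subseteq C(K)$. Being the predual of a commutative von Neumann algebra, $M(G)$ is a module
over $M(G)^*$. We denote this pointwise action by $F\mu$, so that $\ip{F'}{F\mu}=\ip{F'F}{\mu}$. Then
\begin{equation}\label{module}
\widetilde{F\mu}=F\tilde\mu \qquad (F\in C(K),\ \mu\in M(G)).
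\end{equation}

For $g\in G$ the point mass $\delta_g$ is a character of $M(G)^*$, and so gives a point of $K$.
In this way we regard $G$ as an abstract subgroup of $K$. Its unit $1$ is the unit of $K$.
A bar will always denote closure in $K$.

\begin{lemma}\label{units}
The group of invertible elements of $K$ is $G$.
\end{lemma}
\begin{proof}
We have $M(G)=\ell^1(G)\oplus_1 M_c(G)$, where $M_c(G)$ is the ideal of continuous measures. The
projection $P$ onto $\ell^1(G)$ is hence a homomorphism, and there is a projection $z\in M(G)^*$ with
$z\mu=P\mu$ for all $\mu$. As $\ip{z}{\mu}=\sum_g\mu(\{g\})$, we see that $z$ is a character of $M(G)$.
So $z\in C(K)$, and $z(kl)=z(k)z(l)$ for $k,l\in K$, by separate weak$^*$-continuity.
Now $z=1$ on $G$. If $F\in C(K)$ vanishes on $G$, then $\ip{Fz}{\mu}=\ip{F}{P\mu}=0$ for all $\mu$,
so that $Fz=0$. It follows that $z$ is the indicator function of $\overline G$.

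Applying $P^*$ to the indicator of $\{1\}$, which lies in $c_0(G)$, we obtain a continuous function on
$K$ which is $1$ at $1$ and vanishes on $G\setminus\{1\}$. So $1$ is isolated in $\overline G$.
Suppose that $kl=1$. Then $z(k)z(l)=1$, and so $k,l\in\overline G$. Choose a net $(g_i)$ in $G$ with
$g_i\rightarrow k$. Then $g_il\rightarrow 1$ in $\overline G$, so that $g_il=1$ for some $i$.
Hence $l\in G$, and then $k\in G$.
\end{proof}

A second copy of $G$ comes from the absolutely continuous measures. Here we need \"Ulger's theorem
\cite{ulger} that every member of $\wap(L^1(G))\subseteq L^\infty(G)$ is given by a bounded continuous
function.

\begin{lemma}\label{idem}
There is a central idempotent $e=e_G$ in $K$ with the following properties.
\begin{enumerate}
\item The map $\eta:g\mapsto ge$ is a homeomorphism of the locally compact group $G$ onto $Ge$, and
$\tilde\mu\delta_e$ is the image measure $\eta_*\mu$, for each $\mu\in M(G)$.
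\item We have $\tilde f\delta_e=\tilde f$ for $f\in L^1(G)$, and $\delta_e$ lies in the
weak$^*$-closure of $\{\tilde f: f\in L^1(G)\}$.
\item We have $Ke=\overline Ge=\overline{Ge}$, and $Ge$ is open in $Ke$.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction map $M(G)^*\rightarrow L^\infty(G)$ is a unital $*$-homomorphism, and it maps $C(K)$
into $\wap(L^1(G))$. By \"Ulger's theorem it gives a unital $*$-homomorphism $C(K)\rightarrow C_b(G)$.
This has the form $F\mapsto F\circ\eta$ for a continuous map $\eta:G\rightarrow K$, and by construction
$\tilde f=\eta_*f$ for $f\in L^1(G)$. As $\varphi\circ\eta=\varphi$ for $\varphi\in C_0(G)$, the map
$\eta$ is a homeomorphism onto its range. Set $e=\eta(1)$.

Let $(u_i)$ be a net of probability measures in $L^1(G)$ whose supports shrink to $1$.
For $\mu\in M(G)$ and $F\in C(K)$ we have $\mu*u_i\in L^1(G)$, and so
\[ \ip{F}{\mu*u_i}=\int_G\int_G F(\eta(gs))\ d\mu(g)\ du_i(s)\longrightarrow\int_G F(\eta(g))\ d\mu(g). \]
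The same holds for $u_i*\mu$. The case $\mu=\delta_1$ shows that $\tilde u_i\rightarrow\delta_e$
weak$^*$, and the general case then gives $\tilde\mu\delta_e=\delta_e\tilde\mu=\eta_*\mu$.
Hence $e$ is central, $\eta(g)=ge$, and $\tilde f\delta_e=\tilde f$ for $f\in L^1(G)$. Taking $f=u_i$
and passing to the limit, we find that $e^2=e$.

The measures carried by $\overline{Ge}$ form a weak$^*$-closed subspace. It contains every
$\tilde\mu\delta_e$, and hence every $\delta_{ke}$. So $Ke\subseteq\overline{Ge}=\overline Ge\subseteq Ke$.
Finally, a dense locally compact subspace of a Hausdorff space is open.
\end{proof}

\section{Weak$^*$-continuous case}\label{top_case}

Call a central idempotent $p\in K$ \emph{admissible} if $Gp$ is a dense open subset of $Kp$.
By Lemma~\ref{units} this notion depends only on the semitopological semigroup $K$, and by
Lemma~\ref{idem} the idempotent $e$ is admissible. We now show that it is the largest one.

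For the relation between central idempotents and group topologies in the classical weakly almost
periodic compactification, see \cite{spronk}. The proof below uses a device familiar from the theory of
Raikov systems, see \cite{taylor}: a splitting of a measure algebra into a subalgebra and an ideal,
singular to each other, defines a character.

\begin{theorem}\label{largest}
If $p\in K$ is admissible, then $ep=p$.
\end{theorem}
\begin{proof}
Let $O=\{k\in K: kp\in Gp\}$, an open subsemigroup of $K$ which contains $G$ and $Gp$. We claim that
\begin{equation}\label{face}
1_O(kl)=1_O(k)1_O(l) \qquad (k,l\in K).
\end{equation}
Suppose that $kl\in O$, and choose a net $(g_i)$ in $G$ with $g_ip\rightarrow kp$. Then
$g_ilp\rightarrow klp$ in $Kp$, so that $g_ilp\in Gp$ for some $i$. Thus $lp=gp$ for some $g\in G$,
and $kp=klpg^{-1}\in Gp$. So $k,l\in O$, which proves the claim.

Let $\mc F$ be the set of $F\in C(K)$ with $0\leq F\leq 1_O$. It is directed upwards, with pointwise
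supremum $1_O$. Integration against a positive Radon measure commutes with suprema of bounded, upwards
directed families of continuous functions. We apply this on the left of (\ref{conv}), and twice on the
right. Together with (\ref{face}), this gives
\[ (ab)(O)=a(O)\,b(O) \]
for positive $a,b\in\mc A_G$, and hence for all $a,b\in\mc A_G$. Therefore $\mu\mapsto\tilde\mu(O)$ is a
character of $M(G)$. As characters are weakly almost periodic, there is a \emph{continuous} function
$\chi$ on $K$ with
\[ \ip{\chi}{\mu}=\tilde\mu(O) \qquad (\mu\in M(G)). \]
By separate weak$^*$-continuity, $\chi(kl)=\chi(k)\chi(l)$ for $k,l\in K$.

For $F\in\mc F$ and $\mu\in M(G)$, equation (\ref{module}) shows that
\[ \ip{\chi F}{\mu}=\ip{\chi}{F\mu}=\int_O F\ d\tilde\mu=\ip{F}{\mu}. \]
So $\chi F=F$ for all $F\in\mc F$, which means that $\chi=1$ on $O$. By continuity $\chi=1$ on
$\overline{Gp}=Kp$. Then $\chi(k)=\chi(k)\chi(p)=\chi(kp)=1$ for every $k\in K$.

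It follows that $\tilde\mu(O)=1$ for every probability measure $\mu$ on $G$. Take $\mu\in L^1(G)$, so
that $\tilde\mu=\eta_*\mu$. We see that $O$ meets $Ge$, and so $e\in O$ by (\ref{face}). Thus $ep$ is an
idempotent in the group $Gp$, whose unit is $p$.
\end{proof}

\begin{corollary}
If $K_G$ and $K_H$ are isomorphic as semitopological semigroups, then $G$ and $H$ are isomorphic as
topological groups. This is the case if there is a weak$^*$-continuous isometric algebra isomorphism
$\Phi:\mc A_H\rightarrow\mc A_G$.
\end{corollary}
\begin{proof}
Let $\psi:K_H\rightarrow K_G$ be a homeomorphic isomorphism. Then $\psi(H)=G$ by Lemma~\ref{units}, and
$\psi(e_H)=e_G$ by Theorem~\ref{largest}. So $\psi$ maps $He_H$ onto $Ge_G$, and Lemma~\ref{idem}
applies. Given $\Phi$, the Banach--Stone theorem provides a homeomorphism $\psi$ such that
$\Phi(\delta_k)$ is a unimodular multiple of $\delta_{\psi(k)}$, and $\psi$ is multiplicative because
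$\Phi$ is.
\end{proof}

\section{General isomorphisms}\label{gen_case}

Without weak$^*$-continuity, there is no immediate reason for an isomorphism to preserve either the
density or the openness in the definition of an admissible idempotent. We shall express both in terms of
closed subsemigroups of $\overline G$, and show that these subsemigroups can be detected by the norm.

\subsection{Subsemigroups and invariant measures}

The following is a variant of the Ryll-Nardzewski theorem, and we prove it by a dentability argument in
the manner of Namioka and Asplund \cite{NA}. Results of this kind, and their use for discontinuous
representations, go back to de Leeuw and Glicksberg \cite{dLG}; see also \cite{veech}. A \emph{slice} of
a set is a non-empty intersection of it with an open real half-space. We use the fact that a non-empty
weakly compact convex subset of a Banach space has slices of arbitrarily small diameter, see
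\cite[Chapter~5]{BL}.

\begin{lemma}\label{mean}
Let $T$ be a non-empty closed subsemigroup of $\overline G$. Then there is $m\in\prob(T)$ with
$\delta_tm=m$ for all $t\in T$.
\end{lemma}
\begin{proof}
The space $C(K)$ is a left $\mc A_G$-module for the action given by $\ip{b}{a\cdot F}=\ip{ba}{F}$.
Each map $a\mapsto a\cdot F$ is weak$^*$-to-weak continuous, and $G$ acts by invertible isometries.
So $D(F)=\prob(\overline G)\cdot F$ is weakly compact and $G$-invariant, and it is the closed convex hull
of $\{\delta_g\cdot F: g\in G\}$.

We claim that $F$ is an extreme point of $D(F)$. Given $r>0$, take a slice of $D(F)$ of diameter less
than $r$. It contains some $\delta_g\cdot F$, and so, after translating by $g^{-1}$, we may suppose that
it contains $F$. If $F=\frac12(F_1+F_2)$ with $F_1,F_2\in D(F)$, then $F_1$ or $F_2$ lies in the slice.
Hence $\|F_1-F\|=\|F_2-F\|<r$, and the claim follows.

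Write $\mc P=\prob(T)$, and let $F\in C(K)$. By Zorn's lemma, $\mc P\cdot F$ contains a minimal non-empty,
weakly compact, convex, $\mc P$-invariant set $E$. Let $F_1,F_2\in E$, and let $F_0$ be their midpoint.
By minimality $E=\mc P\cdot F_0\subseteq D(F_0)$, and so $F_1=F_2$ by the claim. Thus $E$ is a single
point, and there is $a\in\mc P$ such that $a\cdot F$ is fixed by $\mc P$.

If $a\cdot F_1,\dots,a\cdot F_n$ are fixed, and $a'\in\mc P$ is chosen so that $a'\cdot(a\cdot F_{n+1})$
is fixed, then $a'a$ serves for all of $F_1,\dots,F_{n+1}$. By compactness there is $m\in\mc P$ such that
$m\cdot F$ is fixed for every $F$. Pairing the equation $\delta_t\cdot(m\cdot F)=m\cdot F$ with
$\delta_1$ gives $\delta_tm=m$.
\end{proof}

Now let $L$ be a locally compact group, and let $\rho:G\rightarrow L$ be a surjective homomorphism,
\emph{not assumed to be continuous}. The map $\mu\mapsto\sum_g\mu(\{g\})\delta_{\rho(g)}$ is a
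contractive homomorphism $M(G)\rightarrow M(L)$, so its adjoint maps $C_0(L)$ into $C(K)$. Taking adjoints
again, we extend it to a weak$^*$-continuous contraction
\[ \pi_\rho:\mc A_G\rightarrow M(L), \]
which is a homomorphism because both products are separately weak$^*$-continuous.

The values of $\pi_\rho$ on point masses are easily found. If $F\in C(K)$ is the image of a member of
$C_0(L)$, then $F=Fz$, with $z$ as in the proof of Lemma~\ref{units}. So $\pi_\rho(\delta_k)=0$ for
$k\notin\overline G$. If $k$ is the limit in $K$ of a net $(g_i)$ from $G$, then $\pi_\rho(\delta_k)$ is
the weak$^*$-limit of $(\delta_{\rho(g_i)})$. It is hence either $0$ or a point mass, and it equals
$\delta_s$ exactly when $\rho(g_i)\rightarrow s$ in $L$. Define
\[ T_\rho=\{k\in K:\pi_\rho(\delta_k)=\delta_1\}. \]

\begin{lemma}\label{trho}
The set $T_\rho$ is a closed subsemigroup of $\overline G$ which contains $\ker\rho$. Furthermore:
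\begin{enumerate}
\item\label{t1} if $g_i\in G$ and $g_i\rightarrow k$ in $K$, then $k\in T_\rho$ if and only if
$\rho(g_i)\rightarrow1$ in $L$;
\item\label{t2} $GT_\rho$ is open in $K$;
\item\label{t3} if $L$ is the trivial group, then $T_\rho=\overline G$;
\item\label{t4} for the identity map of $G$, we have $T_{\id_G}=\{k\in\overline G: ke=e\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first sentence, (\ref{t1}) and (\ref{t3}) follow from the preceding discussion. As $\rho$ is onto,
$GT_\rho=\{k:\pi_\rho(\delta_k)\neq0\}$, which gives (\ref{t2}). For (\ref{t4}), if $g_i\rightarrow k$ in
$K$ then $g_ie\rightarrow ke$, while by Lemma~\ref{idem} we have $g_ie\rightarrow e$ if and only if
$g_i\rightarrow1$ in the topology of $G$.
\end{proof}

\begin{proposition}\label{vectors}
For each probability measure $u\in L^1(L)$ there is $b\in\prob(K)$ with $\pi_\rho(b)=u$ and
\[ \|\delta_gb-b\|\leq\|\delta_{\rho(g)}*u-u\| \qquad (g\in G). \]
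\end{proposition}
\begin{proof}
Apply Lemma~\ref{mean} to $T_\rho$ to obtain $m$. As $m$ is a weak$^*$-limit of convex combinations of
point masses in $T_\rho$, we have $\pi_\rho(m)=\delta_1$. Since $\ker\rho\subseteq T_\rho$, we may define
$m_s=\delta_gm$ for $s=\rho(g)\in L$. Then $\delta_gm_s=m_{\rho(g)s}$ and $\pi_\rho(m_s)=\delta_s$
for all $g\in G$ and $s\in L$.

If $\rho(g_i)\rightarrow1$, then every cluster point of $(g_i)$ in $K$ lies in $T_\rho$, and so
$\delta_{g_i}m\rightarrow m$ weak$^*$. Thus $s\mapsto m_s$ is weak$^*$-continuous at $1$, and hence, by
translation, on all of $L$. For $\nu\in M(L)$ we can therefore form the weak$^*$-integral
$b_\nu=\int_L m_s\ d\nu(s)$. The map $\nu\mapsto b_\nu$ is a linear contraction which takes probability
measures to probability measures. It satisfies $\delta_gb_\nu=b_{\delta_{\rho(g)}*\nu}$ and
$\pi_\rho(b_\nu)=\nu$, so we may take $b=b_u$.
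\end{proof}

\subsection{Isomorphisms with small bound}

For a Banach space isomorphism $\Phi$ we shall write
\[ \alpha=\|\Phi\|,\qquad \beta=\|\Phi^{-1}\|,\qquad C=\alpha\beta,\qquad
\varepsilon=\alpha-\frac1\beta=\frac{C-1}{\beta}. \]
The next lemma is of a well-known type, compare \cite{cambern} and \cite{KW}. We give a proof, as we need
the constants.

\begin{lemma}\label{atoms}
Let $X$ and $Y$ be compact Hausdorff spaces, and let $\Phi:M(X)\rightarrow M(Y)$ be a linear isomorphism
with $C<\sqrt2$. Then there is a bijection $\psi:X\rightarrow Y$ such that
\begin{equation}\label{form}
\Phi(\delta_x)=c(x)\delta_{\psi(x)}+r_x, \qquad \frac1\beta\leq|c(x)|\leq\alpha,\quad
\|r_x\|\leq\varepsilon \qquad (x\in X).
\end{equation}
The bijection associated with $\Phi^{-1}$ is $\psi^{-1}$.
\end{lemma}
\begin{proof}
Fix $y\in Y$, and let $\Lambda_y(a)=\Phi(a)(\{y\})$ for $a\in M(X)$. As
$\Lambda_y(\Phi^{-1}(\delta_y))=1$, we have $\|\Lambda_y\|\geq1/\beta>\varepsilon$. Let $a_1$ and $a_2$ be
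mutually singular measures of norm one. After multiplying by unimodular scalars and reordering, we may
suppose that the numbers $s_j=\Lambda_y(a_j)$ satisfy $s_1\geq s_2\geq0$. Estimating separately the mass
at $y$ and the mass off $y$, we get
\[ \frac2\beta\leq\|\Phi(a_1-a_2)\|\leq(s_1-s_2)+(\alpha-s_1)+(\alpha-s_2)=2(\alpha-s_2). \]
So $s_2\leq\varepsilon$. That is, $|\Lambda_y|$ cannot exceed $\varepsilon$ on each of two mutually
singular unit vectors.

Let $a\in M(X)$ be continuous. On $L^1(|a|)$ the functional $\Lambda_y$ is given by some
$w\in L^\infty(|a|)$. If $\{|w|>\varepsilon\}$ had positive measure, we could split it into two sets of
positive measure and contradict the previous paragraph. So $\Lambda_y$ has norm at most $\varepsilon$ on
$M_c(X)$. Also, at most one $x\in X$ satisfies $|\Lambda_y(\delta_x)|>\varepsilon$. Since
$M(X)=\ell^1(X)\oplus_1M_c(X)$, there is exactly one such point, say $x=\psi'(y)$, and for it
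$|\Lambda_y(\delta_x)|=\|\Lambda_y\|\geq1/\beta$.

The same argument, applied to $\Phi^{-1}$, gives a map $\psi:X\rightarrow Y$. For $x\in X$, put
$y=\psi(x)$ and $a=\Phi^{-1}(\delta_y)$, so that $t=|a(\{x\})|\geq1/\alpha$. If $\psi'(y)\neq x$, then
\[ 1=\Lambda_y(a)\leq\varepsilon t+\alpha(\beta-t)=C-\frac t\beta\leq C-\frac1C<1, \]
which is absurd. So $\psi'\psi$ is the identity, and by symmetry so is $\psi\psi'$. Now set
$c(x)=\Lambda_{\psi(x)}(\delta_x)$, and note that then $\|r_x\|\leq\alpha-|c(x)|\leq\varepsilon$.
\end{proof}

For the rest of this section, let $G$ and $H$ be locally compact groups, and let
$\Phi:\mc A_H\rightarrow\mc A_G$ be a Banach algebra isomorphism with $C<\sqrt2$. We take
$\psi:K_H\rightarrow K_G$, $c$ and $r$ as in (\ref{form}).

\begin{lemma}\label{semigp}
The map $\psi$ is an isomorphism of abstract semigroups. It restricts to an isomorphism of abstract groups
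$\theta:H\rightarrow G$.
\end{lemma}
\begin{proof}
If $\|s\|<1$, then a non-zero multiple of $\delta_x+s$ has more than half of its total variation at $x$,
and this determines $x$. By (\ref{form}), $\Phi(\delta_k)$ is a non-zero multiple of
$\delta_{\psi(k)}+s_k$, where $\|s_k\|\leq\beta\varepsilon=C-1$. So
$\Phi(\delta_{kl})=\Phi(\delta_k)\Phi(\delta_l)$ is a non-zero multiple of $\delta_{\psi(k)\psi(l)}+s$,
where
\[ \|s\|\leq2(C-1)+(C-1)^2=C^2-1<1. \]
Hence $\psi(kl)=\psi(k)\psi(l)$. The second statement follows from Lemma~\ref{units}.
\end{proof}

The following is our substitute for continuity of $\psi$. In its proof only norm estimates are passed
through $\Phi$, and the weak$^*$-limit is taken inside $\mc A_H$.

\begin{proposition}\label{transfer}
Let $\rho$ be a surjective homomorphism, not necessarily continuous, of $G$ onto a locally compact group
$L$. Then $\psi(T_{\rho\theta})=T_\rho$.
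\end{proposition}
\begin{proof}
Let $l\in T_{\rho\theta}\subseteq\overline H$, and choose a net $(h_i)$ in $H$ which converges to $l$ in
$K_H$. Then $\rho\theta(h_i)\rightarrow1$ in $L$. Passing to a subnet, we may suppose that
$c(h_i)\rightarrow\lambda$, where $|\lambda|\geq1/\beta$.

Let $u\in L^1(L)$ be a probability measure, let $b$ be given by Proposition~\ref{vectors}, and put
$a=\Phi^{-1}(b)$. Then $\|\delta_{\theta(h_i)}b-b\|\rightarrow0$, and
\[ \Phi\big(\delta_{h_i}a-c(h_i)a\big)=c(h_i)\big(\delta_{\theta(h_i)}b-b\big)+r_{h_i}b. \]
So $\limsup_i\|\delta_{h_i}a-c(h_i)a\|\leq\beta\varepsilon$. The norm of $\mc A_H$ is weak$^*$-lower
semicontinuous, and hence $\|\delta_la-\lambda a\|\leq\beta\varepsilon$. Applying $\Phi$, we get
$\|\Phi(\delta_l)b-\lambda b\|\leq C\varepsilon$, and so by (\ref{form}),
\[ \|c(l)\delta_{\psi(l)}b-\lambda b\|\leq(C+1)\varepsilon=\frac{C^2-1}{\beta}<|\lambda|. \]
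We now apply the contractive homomorphism $\pi_\rho$ to obtain
\[ \|c(l)\,\pi_\rho(\delta_{\psi(l)})*u-\lambda u\|<|\lambda|. \]
This holds for every probability measure $u\in L^1(L)$. It rules out $\pi_\rho(\delta_{\psi(l)})=0$. It
also rules out $\pi_\rho(\delta_{\psi(l)})=\delta_s$ with $s\neq1$, for then we could choose $u$ so that
$\delta_s*u$ and $u$ have disjoint supports. Thus $\psi(l)\in T_\rho$.

For the reverse inclusion, apply what we have proved to $\Phi^{-1}$ and $\rho\theta$.
\end{proof}

\subsection{Application to the isomorphism problem}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ and $H$ be locally compact groups, and let $\Phi:\wap(M(H))^*\rightarrow\wap(M(G))^*$ be a Banach
algebra isomorphism with $\|\Phi\|\|\Phi^{-1}\|<\sqrt2$. Then $G$ and $H$ are isomorphic as topological
groups. More precisely, $\psi(e_H)=e_G$, and $\theta:H\rightarrow G$ is a homeomorphism.
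\end{theorem}
\begin{proof}
Let $p=\psi(e_H)$, which is a central idempotent in $K_G$ by Lemma~\ref{semigp}. We show that $p$ is
admissible. Proposition~\ref{transfer}, with $L$ trivial, gives $\psi(\overline H)=\overline G$.
By Lemma~\ref{idem} we have $K_He_H=\overline He_H$, and applying $\psi$ we find that
\[ K_Gp=\overline Gp=\overline{Gp}. \]
So $Gp$ is dense in $K_Gp$.

Next take $L=H$ and $\rho=\theta^{-1}$. By Proposition~\ref{transfer} and Lemma~\ref{trho}(\ref{t4}),
\begin{equation}\label{stab}
T_{\theta^{-1}}=\psi\big(\{l\in\overline H: le_H=e_H\}\big)=\{k\in\overline G: kp=p\}.
\end{equation}
Hence, for $k\in\overline G$, we have $kp\in Gp$ if and only if $k\in GT_{\theta^{-1}}$. It follows that
\[ K_Gp\setminus Gp=\big(\overline G\setminus GT_{\theta^{-1}}\big)p. \]
The right-hand side is compact, by Lemma~\ref{trho}(\ref{t2}). So $Gp$ is open in $K_Gp$, and $p$ is
admissible.

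Theorem~\ref{largest} now gives $e_Gp=p$. The same reasoning for $\Phi^{-1}$ gives
$e_H\psi^{-1}(e_G)=\psi^{-1}(e_G)$, that is, $pe_G=e_G$. Therefore $p=e_G$, and (\ref{stab}) says that
$T_{\theta^{-1}}=T_{\id_G}$.

Let $g_i\rightarrow1$ in the topology of $G$. Any subnet has a further subnet which converges in $K_G$.
By Lemma~\ref{trho}(\ref{t1}) its limit lies in $T_{\id_G}=T_{\theta^{-1}}$, and so along this further
subnet $\theta^{-1}(g_i)\rightarrow1$ in $H$. Hence $\theta^{-1}$ is continuous, and by symmetry so is
$\theta$.
\end{proof}

\section{For isometric isomorphisms}

An isomorphism of topological groups $\theta:H\rightarrow G$ and a continuous character
$c:H\rightarrow\mathbb T$ define an isometric algebra isomorphism
\[ \Theta:M(H)\rightarrow M(G),\qquad \Theta(\mu)=\theta_*(c\mu), \]
which we call \emph{standard}. Any such map induces an isometric isomorphism
$\mc A_H\rightarrow\mc A_G$. Together with Theorem~\ref{main}, this answers the question from \cite{DLS}.

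\begin{corollary}
The Banach algebras $\wap(M(G))^*$ and $\wap(M(H))^*$ are isometrically isomorphic if and only if the
locally compact groups $G$ and $H$ are isomorphic.
\end{corollary}

We can say more about the isomorphism itself; compare the results for $\luc(G)^*$ in \cite{GLL}.
Let $Q_G:\mc A_G\rightarrow M(G)$ be restriction to $C_0(G)$. This is a weak$^*$-continuous homomorphism
with $Q_G(\tilde\mu)=\mu$ and $Q_G(\delta_{e_G})=\delta_1$.

\begin{theorem}
Let $\Phi:\mc A_H\rightarrow\mc A_G$ be an isometric algebra isomorphism. Then there is a standard
isomorphism $\Theta$ such that $Q_G\Phi=\Theta Q_H$, and such that
$\Phi(\tilde\mu)=\widetilde{\Theta(\mu)}$ for all $\mu\in\ell^1(H)+L^1(H)$.
\end{theorem}
\begin{proof}
Here $\varepsilon=0$, so that $\Phi(\delta_k)=c(k)\delta_{\psi(k)}$, where $c:K_H\rightarrow\mathbb T$ is
multiplicative. By Theorem~\ref{main}, $\theta$ is a homeomorphism and $\Phi(\delta_{e_H})=\delta_{e_G}$.
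For $f\in L^1(H)$ we hence have $\Phi(\tilde f)=\delta_{e_G}\Phi(\tilde f)$, and so
\begin{equation}\label{trans}
\Phi\big(\widetilde{\delta_h*f}\big)=c(h)\,\delta_{\theta(h)e_G}\Phi(\tilde f) \qquad (h\in H).
\end{equation}
The left-hand side is norm continuous in $h$, and $h\mapsto\delta_{\theta(h)e_G}\Phi(\tilde f)$ is
weak$^*$-continuous. Pair both sides with some $F$ for which $\ip{\Phi(\tilde f)}{F}\neq0$. We see that
$c|_H$ is continuous at $1$, and so is a continuous character. Let $\Theta$ be the standard isomorphism
given by $\theta$ and $c|_H$. Clearly $\Phi(\tilde\mu)=\widetilde{\Theta(\mu)}$ for $\mu\in\ell^1(H)$.

For $\mu\in M(H)$, the convolution $\mu*f$ is the Bochner integral of $h\mapsto\delta_h*f$ against $\mu$.
Integrating (\ref{trans}) and using Lemma~\ref{idem}, we get
\[ \Phi(\tilde\mu)\Phi(\tilde f)=\eta_*(\Theta(\mu))\,\Phi(\tilde f)
=\widetilde{\Theta(\mu)}\,\Phi(\tilde f). \]
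So $a=\tilde\mu-\Phi^{-1}\big(\widetilde{\Theta(\mu)}\big)$ satisfies $a\tilde f=0$ for all $f\in L^1(H)$,
and therefore $a\delta_{e_H}=0$. That is,
\begin{equation}\label{cut}
\Phi(\tilde\mu\delta_{e_H})=\widetilde{\Theta(\mu)}\delta_{e_G} \qquad (\mu\in M(H)).
\end{equation}
For $\mu\in L^1(H)$ this reads $\Phi(\tilde\mu)=\widetilde{\Theta(\mu)}$.

By (\ref{cut}), the maps $Q_G\Phi$ and $\Theta Q_H$ agree on every $\tilde\mu\delta_{e_H}$. These elements
form a complement to $\ker Q_H$, so it remains to show that $\Phi(\ker Q_H)\subseteq\ker Q_G$. A function
$\varphi\in C_0(G)$, regarded as a member of $C(K_G)$, satisfies $\varphi(ge_G)=\varphi(g)$, and so
vanishes on $K_Ge_G\setminus Ge_G$. As $Q_G(a)=Q_G(a\delta_{e_G})$, it follows that $Q_G(a)=0$ if and only
if $|a\delta_{e_G}|(Ge_G)=0$. This holds if and only if $a\delta_{e_G}$ is singular to
$\tilde\mu\delta_{e_G}$ for every $\mu\in M(G)$. The same description applies to $\ker Q_H$. A linear
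isometry preserves mutual singularity, and so (\ref{cut}) completes the proof.
\end{proof}

We end with some limits to these results. Let $H=\mathbb Z_2\times\mathbb Z_2$ have generators $s$ and
$t$, and let $G=\mathbb Z_4$ have generator $x$, so that $\mc A_H=\ell^1(H)$ and $\mc A_G=\ell^1(G)$.
The familiar assignment
\[ \delta_s\mapsto\delta_{x^2},\qquad
\delta_t\mapsto\tfrac{1+i}{2}\,\delta_x+\tfrac{1-i}{2}\,\delta_{x^3} \]
defines an algebra isomorphism with $\|\Phi\|=\|\Phi^{-1}\|=\sqrt2$; compare \cite{KW}. The best constant
in Theorem~\ref{main} thus lies between $\sqrt2$ and $2$, and we have not determined it. The theorem fails
for almost periodic functionals: if $G$ is a minimally almost periodic discrete group, then
$\ap(M(G))^*=\mathbb C$, just as for the trivial group. Finally, we do not know whether an isometric
isomorphism $\mc A_H\rightarrow\mc A_G$ must map the canonical copy of $M(H)$ onto that of $M(G)$, or
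whether it must be weak$^*$-continuous.

\end{document}
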